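\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Schub}{{\mathfrak S}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\res}[2]{\langle #1 , #2 \rangle}

\theoremstyle{plain}
\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{example}{Example}

\title{Stanley symmetric functions and quiver coefficients by interpolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

The aim of this note is to give a short algebraic proof of Buch's theorem
\cite{buch} that the Schur coefficients of Stanley symmetric functions are
quiver coefficients. Stanley \cite{stanley} counted the reduced words of a
permutation $w$ by means of a symmetric function
$F_w = \sum_\lambda \alpha_{w\lambda}\, s_\lambda$, which can be recovered from
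the Schubert polynomials of Lascoux and Sch\"utzenberger \cite{ls}. Write
$1^n \times w$ for the permutation that fixes $1,\dots,n$ and sends $n+i$ to
$n+w(i)$. Then, for fixed $N$ and large $n$,
\begin{equation}\label{eq:limit}
 F_{w^{-1}}(x_1,\dots,x_N) = \Schub_{1^n\times w}(x_1,\dots,x_N,0,\dots;0)
\end{equation}
by \cite[(7.18)]{notes}.

Quiver coefficients are the integers produced by a recursive algorithm of Buch
and Fulton \cite{bf}. A permutation $w$ singles out some of them, denoted
$c_w(0,0,\lambda)$. Buch's theorem states that the double Schubert polynomial of
$1^n\times w$ satisfies
\[
 \Schub_{1^n\times w}(x_1,\dots,x_N,0,\dots;\,y_1,\dots,y_M,0,\dots)
 = \sum_{\lambda\,\vdash\,\ell(w)} c_w(0,0,\lambda)\, s_\lambda(x/y)
\]
as soon as $n \geq \max(N-1,M-1)$. In view of \eqref{eq:limit}, it identifies
$c_w(0,0,\lambda)$ with $\alpha_{w^{-1}\lambda}$.

The proof in \cite{buch} compares two theorems about the class of a degeneracy
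locus. By Fulton \cite{fulton} this class is a double Schubert polynomial, and
by the main theorem of \cite{bf} it is computed by the algorithm. The latter
rests on the reducedness and irreducibility of quiver loci \cite{lm}, a
birational construction with Grassmann bundles, and a Gysin formula. Much more
is now known about quiver coefficients, through the work of Buch, Kresch,
Tamvakis, and Yong \cite{bkty} and of Knutson, Miller, and Shimozono \cite{kms},
but these papers also reach the algorithm through the theorem of \cite{bf}.

Here we use neither of the two theorems, and no geometry. A partial fraction
expansion turns each step of the algorithm into a sum over subsets. From this
sum one reads off that the output of the algorithm has the vanishing properties
that characterize a Schubert polynomial. Apart from the definitions, the proof
of the theorem needs only two textbook properties of Schur functions and the
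rank criterion for the Bruhat order.

The ideas have the following sources. Identity \eqref{eq:lagrange} below is a
fixed point form, for projective bundles, of the Gysin formula of J\'ozefiak,
Lascoux, and Pragacz \cite{jlp,pragacz}, and \eqref{eq:subsets} is the algebraic
counterpart of the inductive step in \cite[\S3]{bf}. Similar sums over subsets
appear in Rim\'anyi's description of quiver polynomials in the cohomological
Hall algebra of Kontsevich and Soibelman \cite{rimanyi}. Recognizing a quiver
polynomial by its specializations is the method of Feh\'er and Rim\'anyi
\cite{fr}; Buch and Rim\'anyi \cite{br} combined it with specializations of
Schubert polynomials. Lemma~\ref{lem:schub} is a known part of the Newton
interpolation of Lascoux and Sch\"utzenberger \cite{newton}, and the final
substitution of zeros is the one made in \cite{buch}. Our contribution is to
check the interpolation conditions directly on the algorithm.

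Section~\ref{sec:quiver} recalls the algorithm and evaluates it on finite sets.
Section~\ref{sec:schub} proves the characterization of Schubert polynomials, and
Section~\ref{sec:stable} deduces the theorem.

\section{The quiver formula on finite sets}
\label{sec:quiver}

Let $\Lambda=\Z[h_1,h_2,\dots]$ be the ring of symmetric functions, with $h_0=1$
and $h_j=0$ for $j<0$. Any finite sequence of integers $I$ has a Schur
determinant $s_I=\det(h_{I_i+j-i})\in\Lambda$. For finite subsets $A$ and $B$ of
a field, we evaluate elements of $\Lambda$ at $B-A$ by the rule
\[
 \sum_j h_j(B-A)\,t^j = \frac{\prod_{a\in A}(1-at)}{\prod_{z\in B}(1-zt)} \,.
\]
In particular $s_\lambda(x/y)$ means
$s_\lambda(\{x_1,\dots,x_N\}-\{y_1,\dots,y_M\})$. We need two standard facts
\cite[I.3, I.5]{macdonald}. If $C\subset B$, then $s_\sigma(B-C)=0$ for every
partition $\sigma$ with more than $|B\sm C|$ rows. And for any $A,B,C$,
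\begin{equation}\label{eq:coproduct}
 s_\mu(C-A)=\sum_{\sigma,\tau}c^\mu_{\sigma\tau}\,s_\sigma(B-A)\,s_\tau(C-B)\,,
\end{equation}
where the $c^\mu_{\sigma\tau}$ are the Littlewood-Richardson coefficients.

The input of the algorithm is an array of {\em rank conditions}
$r=(r_{ij})_{0\le i\le j\le k}$. These are non-negative integers with
$r_{ij}\le\min(r_{i,j-1},r_{i+1,j})$ for $i<j$. (A further inequality is imposed
in \cite{bf}, but it plays no role here.) Let $R_{ij}$ be the rectangle with
$r_{i+1,j}-r_{ij}$ rows and $r_{i,j-1}-r_{ij}$ columns, and let $\bar r$ be the
smaller array $\bar r_{ij}=r_{i,j+1}$, $0\le i\le j\le k-1$. If a rectangle $R$
has $a$ rows and $b$ columns, and $\sigma,\tau$ are partitions such that
$\sigma$ has at most $a$ rows, then $(R+\sigma,\tau)$ stands for the sequence
$(b+\sigma_1,\dots,b+\sigma_a,\tau_1,\tau_2,\dots)$.

The output is an element
$P_r=\sum_\mu c_\mu(r)\,s_{\mu_1}\otimes\dots\otimes s_{\mu_k}$ of
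$\Lambda^{\otimes k}$, where $\mu$ runs over sequences of $k$ partitions. The
integers $c_\mu(r)$ are the {\em quiver coefficients}. One sets $P_r=1$ for
$k=0$, and for $k\geq1$
\begin{equation}\label{eq:algorithm}
 P_r=\sum_\mu c_\mu(\bar r)\sum_{\sigma,\tau}\,
 \prod_{i=1}^{k-1}c^{\mu_i}_{\sigma_i\tau_i}\,
 \bigotimes_{i=1}^k s_{(R_{i-1,i}+\sigma_i,\,\tau_{i-1})}\,.
\end{equation}
The inner sum is over partitions $\sigma_i,\tau_i$ for $1\le i\le k-1$, with
$\sigma_i$ having at most as many rows as $R_{i-1,i}$, and
$\tau_0=\sigma_k=\emptyset$. By induction, $P_r$ is homogeneous, and it does not
change when a constant is added to all the $r_{ij}$. For a sequence of finite
sets $E=(E_0,\dots,E_k)$ in a field, put
\[
 P_r(E)=\sum_\mu c_\mu(r)\prod_{i=1}^k s_{\mu_i}(E_i-E_{i-1})\,.
\]

Write $\res BA=\prod_{z\in B,\,a\in A}(z-a)$. Suppose that $0\le d\le|A|$ and
$|B|-d\in\{0,1\}$, and let $R$ have $|B|-d$ rows and $b=|A|-d$ columns. We claim
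that
\begin{equation}\label{eq:lagrange}
 s_{(R+\sigma,\tau)}(B-A)=\sum_{\substack{Z\subset B\\ |Z|=d}}
 \frac{\res{B\sm Z}{A}}{\res{B\sm Z}{Z}}\;s_\sigma(B-Z)\,s_\tau(Z-A)\,.
\end{equation}
If $|B|=d$, both sides are $s_\tau(B-A)$. Otherwise $\sigma=(c)$ for some
$c\geq0$. Partial fractions give
\[
 \sum_j h_j(B-A)\,t^{b-1-j}
 =\frac{\prod_{a\in A}(t-a)}{\prod_{z\in B}(t-z)}
 =(\text{a polynomial in }t)+\sum_{z\in B}\frac{\rho_z}{t-z}\,,
\]
where $\rho_z=\res{\{z\}}{A}/\res{\{z\}}{B\sm\{z\}}$. Comparing coefficients of
$t^{-1-e}$, we get $h_{b+e}(B-A)=\sum_z\rho_z z^e$ for all $e\geq0$. The first
row of the determinant $s_{(b+c,\tau)}(B-A)$ is therefore
$\sum_z\rho_z z^c\,(1,z,z^2,\dots)$. Expand by linearity in this row. In the
determinant with first row $(1,z,z^2,\dots)$, subtract from each column after
the first $z$ times its left neighbor, working from right to left. The first row
becomes $(1,0,\dots,0)$. The complementary minor becomes $s_\tau(Z-A)$ with
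$Z=B\sm\{z\}$, because
\[ h_j(B-A)-z\,h_{j-1}(B-A)=h_j(Z-A)\,. \]
Since $z^c=s_\sigma(B-Z)$, this proves \eqref{eq:lagrange}.

Now assume that every $R_{ij}$ has at most one row, a property inherited by
$\bar r$, and that $|E_i|=r_{ii}$ for all $i$. Evaluate \eqref{eq:algorithm} at
$E$ and apply \eqref{eq:lagrange} to the $i$th factor, with $A=E_{i-1}$,
$B=E_i$, and a subset $Z_i\subset E_i$ of size $r_{i-1,i}$. The bound on the
number of rows of $\sigma_i$ may then be dropped, since $s_{\sigma_i}(E_i-Z_i)$
vanishes when it fails. By \eqref{eq:coproduct},
\[
 \sum_{\sigma_i,\tau_i}c^{\mu_i}_{\sigma_i\tau_i}\,
 s_{\sigma_i}(E_i-Z_i)\,s_{\tau_i}(Z_{i+1}-E_i)=s_{\mu_i}(Z_{i+1}-Z_i)\,.
\]
Thus the algorithm takes the form
\begin{equation}\label{eq:subsets}
 P_r(E)=\sum_{\substack{Z_i\subset E_i\\ |Z_i|=r_{i-1,i}}}
 P_{\bar r}(Z_1,\dots,Z_k)\,
 \prod_{i=1}^k\frac{\res{E_i\sm Z_i}{E_{i-1}}}{\res{E_i\sm Z_i}{Z_i}}\,.
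\end{equation}

Set $E_{ij}=E_i\cap E_{i+1}\cap\dots\cap E_j$. A term of \eqref{eq:subsets} can
be non-zero only if $Z_i\supset E_{i-1,i}$ for every $i$, since otherwise a
numerator vanishes. This has two consequences.

\begin{lemma}\label{lem:quiver}
Assume that every $R_{ij}$ has at most one row and that $|E_i|=r_{ii}$ for all
$i$.

{\rm(a)} If $|E_{ij}|>r_{ij}$ for some $i<j$, then $P_r(E)=0$.

{\rm(b)} If $|E_{ij}|=r_{ij}$ for all $i<j$, then
$P_r(E)=\prod_{i<j}\res{E_{i+1,j}\sm E_{ij}}{E_{i,j-1}\sm E_{ij}}$.
\end{lemma}

\begin{proof}
We use induction on $k$, the case $k=0$ being trivial, and keep only the terms
of \eqref{eq:subsets} with $Z_l\supset E_{l-1,l}$ for all $l$.

(a) If $j=i+1$ there are no such terms. If $j>i+1$, then
$Z_{i+1}\cap\dots\cap Z_j$ contains $E_{ij}$, so it has more than
$r_{ij}=\bar r_{i,j-1}$ elements. Hence $P_{\bar r}(Z_1,\dots,Z_k)=0$ in every
term.

(b) The only term has $Z_l=E_{l-1,l}$ for all $l$. After cancellation, its
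fractions are the stated factors with $j=i+1$. Since
$Z_{i+1}\cap\dots\cap Z_j=E_{ij}$, induction shows that
$P_{\bar r}(Z_1,\dots,Z_k)$ is the product of the factors with $j>i+1$.
\end{proof}

\section{Schubert polynomials}
\label{sec:schub}

Let $t_i$ be the transposition of $i$ and $i+1$. The divided difference
$\partial_i$ acts on $\Z[x_1,x_2,\dots;y_1,y_2,\dots]$ by
$\partial_if=(f-t_if)/(x_i-x_{i+1})$, where $t_i$ exchanges $x_i$ and $x_{i+1}$.
The double Schubert polynomials for $S_L$ are defined by
$\Schub_{w_0}=\prod_{i+j\le L}(x_i-y_j)$ for the longest element $w_0$, and by
$\Schub_u=\partial_i\Schub_{ut_i}$ when $u(i)<u(i+1)$. The polynomial $\Schub_u$
is homogeneous of degree $\ell(u)$ and does not depend on $L$
\cite[Ch.~VI]{notes}, so we may regard $u$ as an element of
$S_\infty=\bigcup_LS_L$.

For $v\in S_\infty$, let $f|_v$ be the result of substituting $y_{v(i)}$ for
each $x_i$ in $f$. Then
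\begin{equation}\label{eq:dd}
 (\partial_if)|_v=\frac{f|_v-f|_{vt_i}}{y_{v(i)}-y_{v(i+1)}}\,.
\end{equation}
Put $\pi_u=\prod(y_{u(a)}-y_{u(b)})$, where the product is over the inversions
of $u$, that is, the pairs $a<b$ with $u(a)>u(b)$.

\begin{lemma}\label{lem:schub}
The polynomial $\Schub_u$ is the only polynomial $f$ of degree at most $\ell(u)$
such that $f|_u=\pi_u$, and $f|_v=0$ for all $v\neq u$ in $S_\infty$ with
$\ell(v)\le\ell(u)$.
\end{lemma}

\begin{proof}
To see that $\Schub_u$ has these values, it is enough to treat $u,v\in S_L$ for
each $L$. We use descending induction on $\ell(u)$. The product
$\Schub_{w_0}|_v$ is zero unless $v(i)>L-i$ for all $i$. This forces $v=w_0$,
and then the product is $\pi_{w_0}$. If $u\neq w_0$, choose $i<L$ with
$u(i)<u(i+1)$, and apply \eqref{eq:dd} to $f=\Schub_{ut_i}$ and a permutation
$v$ with $\ell(v)\le\ell(u)$. By induction $f|_v=0$, and $f|_{vt_i}=0$ unless
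$v=u$, in which case $f|_{vt_i}=\pi_{ut_i}=(y_{u(i+1)}-y_{u(i)})\,\pi_u$. This
gives the required values.

For uniqueness, we show by induction on $d$ that a polynomial $g$ of degree at
most $d$ is zero if $g|_v=0$ whenever $\ell(v)\le d$. Every $\partial_ig$ is
zero: this is clear for $d=0$, and follows from \eqref{eq:dd} and induction for
$d>0$. So $g$ is symmetric in the infinitely many variables $x_i$, and hence
involves none of them. Therefore $g=g|_{\mathrm{id}}=0$.
\end{proof}

Finally, put $r_v(p,q)=\#\{i\le p\mid v(i)\le q\}$. The rank criterion for the
Bruhat order \cite[Thm.~2.1.5]{bb} says that $u\le v$ if and only if
$r_v(p,q)\le r_u(p,q)$ for all $p,q$. As $u<v$ implies $\ell(u)<\ell(v)$, we
have
\begin{equation}\label{eq:bruhat}
 v\neq u\ \text{ and }\ \ell(v)\le\ell(u)\quad\Longrightarrow\quad
 r_v(p,q)>r_u(p,q)\ \text{ for some }p,q\,.
\end{equation}

\section{Stable Schubert polynomials}
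\label{sec:stable}

Let $w\in S_{m+1}$, with $m\geq1$. Its rank conditions are given, for
$0\le i\le j\le2m-1$, by
\[
 r_{ij}=\begin{cases}
 i+1&\text{if }j<m,\\
 r_w(2m-j,\,i+1)&\text{if }i<m\le j,\\
 2m-j&\text{if }m\le i.
 \end{cases}
\]
By definition, $c_w(0,0,\lambda)$ is the quiver coefficient $c_\mu(r)$ for which
$\mu_m=\lambda$ and the other $2m-2$ partitions $\mu_i$ are empty.

Fix $n\geq0$ and set $u=1^n\times w$. With $X_p=\{x_1,\dots,x_p\}$ and
$Y_q=\{y_1,\dots,y_q\}$, consider the sequence
\[
 E=(E_0,\dots,E_{2m-1})=(Y_{n+1},\dots,Y_{n+m},\,X_{n+m},\dots,X_{n+1})
\]
and the homogeneous polynomial $f=P_r(E)$. We will show that $f=\Schub_u$. The
array $r'_{ij}=r_{ij}+n$ has the same rectangles as $r$, and $P_{r'}=P_r$, so we
may compute $f$ with $r'$.

Make the substitution $x_i=y_{v(i)}$ for some $v\in S_\infty$. Each $E_i$
becomes a subset of the field $\Q(y_1,y_2,\dots)$ with $r'_{ii}$ elements. If
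$j<m$ then $E_{ij}=E_i$, and if $m\le i$ then $E_{ij}=E_j$; in both cases
$|E_{ij}|=r'_{ij}$. In the remaining case $E_i=Y_q$ and $E_j=X_p$, with
$n<p,q\le n+m$, and we have
\begin{equation}\label{eq:sizes}
 E_{ij}=Y_q\cap X_p\,,\qquad|E_{ij}|=r_v(p,q)\,,\qquad r'_{ij}=r_u(p,q)\,.
\end{equation}

First take $v=u$, so that $|E_{ij}|=r'_{ij}$ for all $i\le j$. For $i<j$, the
rectangle $R_{ij}$ then has $|E_{i+1,j}\sm E_{ij}|$ rows and
$|E_{i,j-1}\sm E_{ij}|$ columns. If $j<m$ it has one row and no columns, and if
$m\le i$ it has no rows. In the situation of \eqref{eq:sizes} we have
$E_{i+1,j}=Y_{q+1}\cap X_p$ and $E_{i,j-1}=Y_q\cap X_{p+1}$. This holds even if
$p$ or $q$ equals $n+m$, because $X_{n+m+1}=Y_{n+m+1}$ contains all of our sets.
Hence
\[
 E_{i+1,j}\sm E_{ij}=\{y_{q+1}\}\cap X_p\,,\qquad
 E_{i,j-1}\sm E_{ij}=\{y_{u(p+1)}\}\cap Y_q\,.
\]
In particular no rectangle has more than one row, so Lemma~\ref{lem:quiver} is
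available. Put $a=u^{-1}(q+1)$ and $b=p+1$. The two displayed sets are both
non-empty exactly when $a<b$ and $u(a)>u(b)$, and then they contribute the
factor $y_{u(a)}-y_{u(b)}$ to the product in Lemma~\ref{lem:quiver}(b). Since
$u$ moves only integers between $n+1$ and $n+m+1$, each inversion of $u$ arises
from exactly one pair $(p,q)$ with $n<p,q\le n+m$. We conclude that
$f|_u=\pi_u$. It also follows that the common degree of $f$ and $P_r$ is
$\ell(u)=\ell(w)$.

Next take $v\neq u$ with $\ell(v)\le\ell(u)$, and choose $p,q$ as in
\eqref{eq:bruhat}. If $p$ or $q$ were outside the interval $[n+1,n+m]$, then $u$
would preserve $\{1,\dots,p\}$ or $\{1,\dots,q\}$, giving
$r_u(p,q)=\min(p,q)\geq r_v(p,q)$. So both lie in this interval, and
\eqref{eq:sizes} and Lemma~\ref{lem:quiver}(a) show that $f|_v=0$.

By Lemma~\ref{lem:schub} we now have $f=\Schub_u$. Written out, this is the
polynomial identity
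\begin{equation}\label{eq:main}
 \Schub_{1^n\times w}=\sum_\mu c_\mu(r)\,s_{\mu_m}(X_{n+m}-Y_{n+m})
 \prod_{i=1}^{m-1}s_{\mu_i}(y_{n+i+1})\,s_{\mu_{2m-i}}(0/x_{n+i+1})\,,
\end{equation}
where $s_\nu(z)=s_\nu(\{z\}-\emptyset)$ and
$s_\nu(0/z)=s_\nu(\emptyset-\{z\})$. Suppose that $N,M\le n+1$, and set $x_i=0$
for $i>N$ and $y_j=0$ for $j>M$. All variables under the product sign become
zero, so only the terms with $\mu_i=\emptyset$ for $i\neq m$ survive. In these
terms $|\mu_m|=\ell(w)$, and $s_{\mu_m}(X_{n+m}-Y_{n+m})$ becomes
$s_{\mu_m}(x/y)$, since $N,M\le n+m$. We have arrived at Buch's theorem.

\begin{thm}
For every $w\in S_{m+1}$ and all $n,N,M\geq0$ with $n\geq\max(N-1,M-1)$,
\[
 \Schub_{1^n\times w}(x_1,\dots,x_N,0,\dots;\,y_1,\dots,y_M,0,\dots)
 =\sum_{\lambda\,\vdash\,\ell(w)}c_w(0,0,\lambda)\,s_\lambda(x/y)\,.
\]
\end{thm}

Take $M=0$ and $N\geq\ell(w)$, so that the Schur polynomials on the right are
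linearly independent, and compare with \eqref{eq:limit}. Together with the
symmetry $\alpha_{w\lambda}=\alpha_{w^{-1}\lambda'}$ \cite[(7.22)]{notes}, where
$\lambda'$ is the conjugate partition, this gives the identification of
Stanley's coefficients.

\begin{cor}
We have $\alpha_{w^{-1}\lambda}=c_w(0,0,\lambda)$ and
$\alpha_{w\lambda}=c_w(0,0,\lambda')$.
\end{cor}

\begin{example}
For $w=3\,1\,2$ the algorithm gives $P_{\bar r}=1\otimes s_1$ and
$P_r=1\otimes s_2\otimes1+1\otimes s_1\otimes s_1$. When $n=0$, the only
non-zero term of \eqref{eq:subsets} has
$(Z_1,Z_2,Z_3)=(\{y_1\},\{x_2\},\{x_1\})$, and it equals
\[
 (x_1-x_2)\cdot\frac{(x_1-y_1)(x_1-y_2)}{x_1-x_2}=\Schub_{312}\,.
\]
For general $n$, equation \eqref{eq:main} reads
\[
 \Schub_{1^n\times w}=s_2(X_{n+2}-Y_{n+2})-x_{n+2}\,s_1(X_{n+2}-Y_{n+2})\,.
\]
The second term disappears when $N\le n+1$, but not when $N=n+2$. Thus the
condition $n\geq N-1$ in the theorem cannot be weakened.
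\end{example}

\end{document}
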